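\documentclass[12pt, a4paper]{amsart}

\usepackage{amsfonts,amsmath,amssymb,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand\ZZ{\mathbb{Z}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\RR{\mathbb{R}}
\newcommand\Spin{\mathrm{Spin}}
\newcommand\pt{\mathrm{pt}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Out}{Out}

\numberwithin{equation}{section}

\title{On the twisted circle stability of positive scalar curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The twisted $S^1$-stability problem asks whether positive scalar curvature descends from the total space of a circle bundle to its base when the fibre is $\pi_1$-injective. This is known to hold for bases of dimension three. We show that it fails in every dimension $n\geq 4$, even for enlargeable bases: any closed oriented $n$-manifold receives a map of degree one from the base of such a bundle whose total space has positive scalar curvature. We also obtain counterexamples with hyperbolic fundamental group, with any prescribed fundamental group and Euler class of infinite order, and with flat bundles. The circle can be replaced by any closed oriented manifold having a circle action without fixed points.
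\end{abstract}

\maketitle

\section{introduction}

Let us say that a closed manifold is \textsl{psc} if it carries a Riemannian metric of positive scalar curvature. If $M$ is psc, then so is $M\times S^1$, and Rosenberg's $S^1$-stability conjecture \cite{ro07} predicts the converse when $\dim(M)\neq 4$; see \cite{ra} for a proof in low dimensions. The conjecture is supported by the fact that the classical obstructions, such as the enlargeability of Gromov and Lawson \cite{gl80a,gl83}, pass from $M$ to $M\times S^1$.

Consider now a principal circle bundle $X\to M$. B\'erard-Bergery \cite{bb} proved that $M$ is psc if and only if $X$ has an $S^1$-invariant metric of positive scalar curvature. Invariance cannot be omitted: a K3 surface is not psc, but it is the base of circle bundles whose total spaces are simply connected $5$-manifolds, and these are psc. In this example the fibre is null-homotopic, so the bundle is very far from a product. The natural way to exclude this is to require the fibre $F$ to be \textsl{incompressible}, which means that $\pi_1(F)\to\pi_1(X)$ is injective. This leads to the following problem, which we call, after He \cite{he}, the problem of twisted $S^1$-stability.

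\begin{question}\label{ques}
Let $X\to M$ be a principal circle bundle with incompressible fibre over a closed connected oriented manifold. If $X$ is psc, must $M$ be psc? Can one at least conclude that $M$ is not enlargeable?
\end{question}

Let us comment on the statement.
\begin{enumerate}
\item The fibre is incompressible exactly when the bundle becomes trivial over the universal cover $\widetilde M$. In that case $X$ and $M\times S^1$ have the same universal cover $\widetilde M\times\RR$.
\item The second part is the incompressible case of a question of Gromov \cite{gr} on circle bundles over enlargeable manifolds. It is meaningful in dimension $4$ as well, where the first part already fails for products because of Seiberg--Witten theory \cite{ro07}.
\item One may ask the same for bundles whose fibre is any enlargeable manifold.
\end{enumerate}

The two works closest to Question \ref{ques} that we know of point in opposite directions.
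\begin{enumerate}
\item He \cite{he} proved that the answer is positive when $\dim(M)=3$. Under suitable dimension or spin assumptions, he also excluded positive scalar curvature on bundles with incompressible enlargeable fibre over a connected sum $Y\# N$, where $Y$ is nonpositively curved.
\item Kumar and Sen \cite{ks} answered Gromov's question when no condition is imposed on the fibre. They used Donaldson divisors to construct psc circle bundles over enlargeable manifolds.
\end{enumerate}

We show here that both parts of Question \ref{ques} have a negative answer in every dimension $n\geq4$, so that the dimension in He's theorem is the largest possible. More precisely, we obtain the following results.
\begin{enumerate}
\item Enlargeable bases: every closed connected oriented manifold of dimension $n\geq4$ receives a map of degree one from the base of a psc circle bundle with incompressible fibre (Theorem \ref{thm:main}). If one allows nonzero degree, the base can be chosen with hyperbolic fundamental group and positive simplicial volume (Corollary \ref{cor:hyp}).
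\item A criterion: a rational homology class of a finitely presented group is represented, up to a multiple, by such a base as soon as it is divisible by the Euler class. For spin manifolds this condition is also necessary whenever the strong Novikov conjecture holds for the fundamental group of the total space (Theorem \ref{thm:crit}).
\item Other fibres: counterexamples over enlargeable bases exist for every closed oriented fibre having a circle action without fixed points, for instance for all nilmanifolds (Theorem \ref{thm:fibres}).
\item Prescribed groups: stability fails over every finitely presented group for every Euler class of infinite order, and for every Euler class that is not divisible by $2$ (Theorem \ref{thm:prescribed}). In particular it fails for some flat bundles, whose fibre has infinite order even in homology.
\end{enumerate}

Our starting point is that a fibre can be incompressible and still be a boundary, as happens in the Heisenberg nilmanifold. We use this to find nonzero bordism classes that are killed by the transfer of a bundle. The classical bordism method of Gromov--Lawson \cite{gl80b} and Schoen--Yau \cite{sy} then turns them into examples, and no new analysis is needed. The idea of presenting the total space as the boundary of a manifold with handles of small index is also the one used in \cite{ks}; see Remark \ref{rem:ks}. Our results say nothing about Rosenberg's conjecture itself, since the transfer of a trivial circle bundle is injective.

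Section \ref{sec:transfer} sets up the transfer and recalls what we need from surgery. Section \ref{sec:main} answers Question \ref{ques}, and Section \ref{sec:crit} contains the homological criterion. Other fibres are treated in Section \ref{sec:fibres}, and prescribed groups in Section \ref{sec:prescribed}. In Section \ref{sec:summ} we collect the positive and negative answers.

\medskip

\noindent
\textbf{Notations and conventions.}
Manifolds and bundles are smooth. A map is $r$-connected if it is bijective on $\pi_i$ for $i<r$ and surjective on $\pi_r$. A closed connected oriented Riemannian $n$-manifold $M$ is \textsl{enlargeable} if, for every $\varepsilon>0$, there are a cover $\widehat M$ and a smooth map $\varphi:\widehat M\to S^n$ with $\|d\varphi\|\leq\varepsilon$ that is constant outside a compact set and has nonzero degree. We use the following facts from \cite{gl80a,gl83}. Tori are enlargeable. Products and finite covers of enlargeable manifolds are enlargeable, and so is any manifold having a map of nonzero degree to an enlargeable one. An enlargeable spin manifold is not psc.

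\section{bordism transfers and positive scalar curvature}\label{sec:transfer}

\subsection{Bordism and surgery}
Let $B$ be a compact connected manifold, possibly with boundary, and let $\xi$ be an oriented real vector bundle over $B$. A \textsl{$\xi$-manifold} is a compact manifold $V$ together with a map $f:V\to B$ and a stable trivialization of $TV\oplus f^*\xi$. These data orient $V$. We denote by $\Omega_d(B;\xi)$ the bordism group of closed $\xi$-manifolds of dimension $d$.

The Pontryagin--Thom construction identifies $\Omega_d(B;\xi)$ with a stable homotopy group of the Thom space of $\xi$. By Serre's finiteness theorem and the Thom isomorphism, the map
\begin{equation}\label{eq:rat}
\Omega_d(B;\xi)\otimes\QQ\longrightarrow H_d(B;\QQ),\qquad [V,f]\longmapsto f_*[V]
\end{equation}
is therefore an isomorphism.

We will use three classical theorems.

\begin{theorem}\label{thm:classical}
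\begin{enumerate}
\item \cite[Theorem 1.2]{wa} Let $(V,f)$ be a $\xi$-manifold of dimension at least $2r$. Then $f$ can be made $r$-connected by finitely many surgeries in the interior of $V$, compatible with the $\xi$-structure.
\item \cite[Theorem 3]{wa71} Let $W$ be a compact manifold of dimension at least $6$ such that the inclusion $\partial W\to W$ is $2$-connected. Then $W$ is obtained from a collar of $\partial W$ by attaching handles of index at least $3$.
\item \cite{gl80b,sy} A manifold obtained from a psc manifold by a surgery of codimension at least $3$ is psc.
\end{enumerate}
\end{theorem}

The following consequence is well known, see for example \cite{rs}. We give the argument for the bordism groups above.

\begin{proposition}\label{prop:bound}
Let $(X,g)$ be a closed $\xi$-manifold of dimension $d\geq5$. If $g:X\to B$ is $2$-connected and $[X,g]=0$ in $\Omega_d(B;\xi)$, then $X$ is psc.
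\end{proposition}

\begin{proof}
Let $W$ be a $\xi$-manifold with boundary $X$. Since $\dim(W)\geq6$, we can assume by Theorem \ref{thm:classical}(1) that $W\to B$ is $3$-connected, hence bijective on $\pi_0$, $\pi_1$ and $\pi_2$. The inclusion $X\to W$ is then $2$-connected.

Turning the handle decomposition of Theorem \ref{thm:classical}(2) upside down, we see that $W$ is built from the empty set with handles of index $j\leq d-2$. A $0$-handle adds a sphere to the boundary. For $j\geq1$, a $j$-handle changes the boundary by a surgery of codimension $d-j+1\geq3$. We conclude by Theorem \ref{thm:classical}(3).
\end{proof}

\subsection{The transfer}
Let $p:E\to B$ be a bundle whose fibre $F$ is a closed connected manifold of dimension $m\geq1$, and whose vertical tangent bundle $T_v$ is oriented. Choose a vector bundle $\nu$ over $E$ and a trivialization of $T_v\oplus\nu$. For a principal circle bundle we take $\nu=0$, and we trivialize $T_v$ by the vector field generating the action.

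Let $(V,f)$ be a $\xi$-manifold, with $f$ smooth. The tangent bundle of $f^*E$ is the sum of the pullbacks of $TV$ and $T_v$. Hence $f^*E$, with its canonical map to $E$, is a $(p^*\xi\oplus\nu)$-manifold. The construction applies to bordisms as well, and defines the \textsl{transfer} homomorphism
$$p^!:\Omega_n(B;\xi)\longrightarrow\Omega_{n+m}(E;p^*\xi\oplus\nu).$$

\begin{proposition}\label{prop:key}
Let $n\geq4$ and let $x\in\Omega_n(B;\xi)$ satisfy $p^!(x)=0$. Then $x$ has a representative $(M,f)$ such that $f$ is $2$-connected. For any such representative, the manifold $X=f^*E$ is psc and $\pi_1(X)\simeq\pi_1(E)$. If $F$ is incompressible in $E$, it is incompressible in $X$.
\end{proposition}

\begin{proof}
The representative exists by Theorem \ref{thm:classical}(1). The canonical map $g:X\to E$ is the pullback of $f$ along the fibration $p$. It therefore has the same homotopy fibre as $f$, and is $2$-connected. We have $\dim(X)\geq5$ and $[X,g]=p^!(x)=0$, so $X$ is psc by Proposition \ref{prop:bound}. The last assertion holds because the inclusion of $F$ in $E$ factors through $g$.
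\end{proof}

\section{circle bundles over enlargeable manifolds}\label{sec:main}

Let $\Sigma$ be a closed connected oriented surface of genus at least $1$. Let $L$ be a Hermitian line bundle of degree $1$ over $\Sigma$, viewed as an oriented real plane bundle, and let $q:P\to\Sigma$ be its unit circle bundle. The fibre of $q$ is incompressible because $\pi_2(\Sigma)=0$. It is zero in $H_1(P;\ZZ)$ because the degree is $1$. The next lemma refines this second property.

\begin{lemma}\label{lem:fibre}
The transfer $q^!:\Omega_0(\Sigma;L)\to\Omega_1(P;q^*L)$ is zero.
\end{lemma}

\begin{proof}
The bundle $q^*L$ is trivialized by the tautological frame, whose value at $v\in P$ is $(v,iv)$. This identifies $\Omega_1(P;q^*L)$ with the framed bordism group
$$\Omega_1^{\rm fr}(P)\simeq\Omega_1^{\rm fr}\oplus H_1(P;\ZZ),\qquad \Omega_1^{\rm fr}=\ZZ/2.$$
The group $\Omega_0(\Sigma;L)$ is generated by a point $y$ together with an oriented frame of $L_y$. Its transfer is the fibre $P_y$, whose component in $H_1(P;\ZZ)$ vanishes.

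The bundle $TP_y\oplus q^*L$ is trivialized by the invariant vector field and the constant frame of $L_y$. Along $P_y$, the constant frame turns once with respect to the tautological one. The resulting stable framing of $P_y$ thus differs from the invariant framing by the nontrivial element of $\pi_1(\mathrm{SO})=\ZZ/2$. An oriented circle has two stable framings up to homotopy, and the invariant one is the one that does not bound. Hence the component in $\Omega_1^{\rm fr}$ vanishes too.
\end{proof}

\begin{theorem}\label{thm:main}
Let $N$ be a closed connected oriented manifold of dimension $n\geq4$. There exist a closed connected oriented $n$-manifold $M$ and a principal circle bundle $X\to M$ with the following properties.
\begin{enumerate}
\item There is a map of degree one $M\to N$.
\item The manifold $X$ is psc.
\item The fibre is incompressible, and we have
$$\pi_1(M)\simeq\pi_1(N)\times\pi_1(\Sigma),\qquad \pi_1(X)\simeq\pi_1(N)\times\pi_1(P).$$
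\item If $N$ is spin, then $X$ is spin and $M$ has a spin double cover.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\nu_N$ be the normal bundle of an embedding of $N$ in a Euclidean space. Put
$$B=N\times\Sigma,\qquad \xi=\nu_N\times L,\qquad p={\rm id}_N\times q:N\times P\to B.$$
The identity of $N$ defines a class $[N]\in\Omega_n(N;\nu_N)$, and we consider $x=[N]\times[\pt]$ in $\Omega_n(B;\xi)$. By Lemma \ref{lem:fibre},
$$p^!(x)=[N]\times q^![\pt]=0.$$
Proposition \ref{prop:key} provides a $2$-connected map $f=(f_1,f_2):M\to N\times\Sigma$ representing $x$, such that $X=f_2^*P$ satisfies (2) and (3). The degree of $f_1$ is a bordism invariant, so it equals $1$.

Assume that $N$ is spin. Since $TM\oplus f_1^*\nu_N\oplus f_2^*L$ is stably trivial, we have $w_2(M)=f_2^*w_2(L)$. The class $w_2(L)$ pulls back to zero on $P$, and $TX$ is stably the pullback of $TM$, so $X$ is spin. The class $w_2(L)$ also pulls back to zero on a connected double cover of $\Sigma$, so the induced double cover of $M$ is spin.
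\end{proof}

This answers both parts of Question \ref{ques}.

\begin{corollary}\label{cor:answer}
For every $n\geq4$, there is a principal circle bundle $X\to M$ with incompressible fibre such that $X$ is psc, while $M$ is an enlargeable $n$-manifold with fundamental group $\ZZ^{n+2}$ and no finite cover of $M\times T^k$, $k\geq0$, is psc.
\end{corollary}

\begin{proof}
Apply Theorem \ref{thm:main} with $N=T^n$ and $\Sigma=T^2$. Then $M$ is enlargeable by (1). By (4), every finite cover of $M\times T^k$ is finitely covered by an enlargeable spin manifold, and hence is not psc.
\end{proof}

The manifold $X$ in this corollary is spin and psc, so it is not enlargeable. Thus enlargeability of the base and of an incompressible fibre does not imply enlargeability of the total space.

\begin{remark}\label{rem:ks}
When $n$ is even, a counterexample with enlargeable base can also be obtained by running the divisor method of Kumar and Sen \cite{ks} in an aspherical ambient manifold. Let $D$ be a smooth very ample divisor in an abelian variety of complex dimension at least $3$. Its normal circle bundle bounds a Stein domain, and is psc by the handle argument of Proposition \ref{prop:bound}. The Euler class is restricted from a torus, so the fibre is incompressible. Some product of classes of degree one is nonzero on $[D]$, so $D$ is enlargeable. The transfer argument needs no complex or symplectic structure, which is why it applies to all dimensions and all targets $N$, and to the situations considered below.
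\end{remark}

\section{a homological criterion}\label{sec:crit}

We now describe the examples in terms of the fundamental group. Let $\pi$ be a finitely presented group and let $e\in H^2(\pi;\ZZ)$. The class $e$ defines a central extension
\begin{equation}\label{eq:ext}
1\longrightarrow\ZZ\longrightarrow\Gamma_e\longrightarrow\pi\longrightarrow1,
\end{equation}
and $B\Gamma_e\to B\pi$ is the principal circle bundle with Euler class $e$. If $M$ is a closed connected manifold with fundamental group $\pi$ and classifying map $c:M\to B\pi$, we write $M_e\to M$ for the pullback of this bundle along $c$. We have $\pi_1(M_e)=\Gamma_e$.

These are all the principal circle bundles over $M$ with incompressible fibre. Indeed, the boundary map $\pi_2(M)\to\pi_1(S^1)$ of a circle bundle is evaluation of its Euler class, and there is the Hopf exact sequence
$$0\longrightarrow H^2(\pi;\ZZ)\longrightarrow H^2(M;\ZZ)\longrightarrow\Hom(\pi_2(M),\ZZ).$$

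Recall the following theorem of Rosenberg \cite{ro83}. If $X$ is a psc spin manifold whose fundamental group $\Gamma$ satisfies the strong Novikov conjecture, then all higher $\widehat A$-genera of $X$ vanish. In particular, $[X]$ maps to zero in $H_*(\Gamma;\QQ)$.

\begin{theorem}\label{thm:crit}
Let $\pi$ be a finitely presented group, let $e\in H^2(\pi;\ZZ)$ and let $n\geq4$.
\begin{enumerate}
\item Let $a\in e\cap H_{n+2}(\pi;\QQ)$. There is a closed connected stably parallelizable $n$-manifold $M$ with fundamental group $\pi$ such that $c_*[M]$ is a positive multiple of $a$ and $M_e$ is psc.
\item Conversely, let $M$ be a closed connected spin $n$-manifold with fundamental group $\pi$ such that $M_e$ is psc. If $\Gamma_e$ satisfies the strong Novikov conjecture, then $c_*[M]\in e\cap H_{n+2}(\pi;\QQ)$.
\end{enumerate}
\end{theorem}

\begin{proof}
For a principal circle bundle $E\to B$ with Euler class $e$, we have the exact Gysin sequence
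\begin{equation}\label{eq:gysin}
H_{n+2}(B;\QQ)\overset{e\cap-}{\longrightarrow}H_n(B;\QQ)\overset{t}{\longrightarrow}H_{n+1}(E;\QQ).
\end{equation}
By naturality, if $f:V\to B$ is a map from a closed oriented $n$-manifold, then $t(f_*[V])$ is, up to sign, the image of the fundamental class of $f^*E$.

(1) Write $a=e\cap b$, and choose a CW model of $B\pi$ with finite $2$-skeleton. The class $b$ is the image of a class $b'$ on a finite subcomplex containing the $2$-skeleton. Let $B$ be a compact manifold with boundary that is homotopy equivalent to this subcomplex. Then $\pi_1(B)=\pi$, and the pullback $p:E\to B$ of $B\Gamma_e\to B\pi$ has incompressible fibre.

Take $\xi=0$. By \eqref{eq:rat}, some $x\in\Omega_n(B;0)$ maps to a positive multiple of $e\cap b'$. By \eqref{eq:gysin}, the image of $p^!(x)$ in $H_{n+1}(E;\QQ)$ vanishes. Hence $p^!(x)$ has finite order $r$, again by \eqref{eq:rat}. We apply Proposition \ref{prop:key} to $rx$.

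(2) The manifold $M_e$ is spin, so Rosenberg's theorem gives $t(c_*[M])=0$ in $H_{n+1}(\Gamma_e;\QQ)$. We conclude by \eqref{eq:gysin} for $B=B\pi$.
\end{proof}

The fundamental groups in Theorem \ref{thm:main} are direct products. The criterion shows that this plays no essential role.

\begin{corollary}\label{cor:hyp}
Let $N$ be a closed connected oriented manifold of dimension $n\geq4$. There is a psc principal circle bundle with incompressible fibre whose base $M$ is stably parallelizable, has word hyperbolic fundamental group and positive simplicial volume, and admits a map of nonzero degree to $N$. If $N$ is enlargeable, then $M$ is enlargeable and is not psc.
\end{corollary}

\begin{proof}
The strict hyperbolization of Charney and Davis \cite{cd} provides a compact connected locally ${\rm CAT}(-1)$ polyhedron $Y$, a map $h:Y\to N\times S^2$ and a class $b\in H_{n+2}(Y;\QQ)$ with $h_*b=[N\times S^2]$. The group $\pi=\pi_1(Y)$ is word hyperbolic, and $Y$ is a model for $B\pi$.

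Let $\sigma\in H^2(N\times S^2;\ZZ)$ be the pullback of the generator of $H^2(S^2;\ZZ)$, and put $e=h^*\sigma$ and $a=e\cap b$. Then
$$h_*a=\sigma\cap[N\times S^2]=[N\times\pt].$$
Let $M$ be given by Theorem \ref{thm:crit}(1). The composite $M\to Y\to N\times S^2\to N$ has nonzero degree, and in particular $c_*[M]\neq0$. Every real cohomology class of degree at least $2$ of a hyperbolic group is bounded \cite{mi}. Hence some bounded class is nonzero on $[M]$, and $M$ has positive simplicial volume. The last assertion holds because $M$ is spin.
\end{proof}

We end the section with the usual positive argument (compare \cite{gl80a,he}), stated so as to show where it breaks down in our examples.

\begin{proposition}\label{prop:positive}
Let $X\to M$ be a principal circle bundle over an enlargeable $n$-manifold. Assume that the covers $\widehat M$ in the definition of enlargeability can be chosen so that the bundle becomes trivial over them. Then $X$ is enlargeable.
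\end{proposition}

\begin{proof}
Choose metrics for which $X\to M$ is $1$-Lipschitz. Fix a smooth map $\mu:S^n\times S^1\to S^{n+1}$ of degree one that is constant on $S^n\vee S^1$. Let $\varphi:\widehat M\to S^n$ be as in the definition, and equal to the base point outside a compact set $K$.

A trivialization over $\widehat M$ exhibits $\widehat M\times\RR$ as a cover of $X$. Let $s$ be the coordinate on $\RR$. Integer translations are isometries for the lifted metric, so $\|ds\|\leq C$ on $K\times\RR$ for some $C>0$. Choose $\psi:\RR\to S^1$ of degree one, equal to the base point outside a compact set, with $\|d\psi\|\leq\varepsilon/C$. Then $\mu\circ(\varphi\times\psi)$ is constant outside a compact subset of $K\times\RR$ and has nonzero degree. Its differential has norm at most $2\varepsilon\|d\mu\|$.
\end{proof}

The proposition applies if the fibre is incompressible and one can always take $\widehat M=\widetilde M$. The manifolds of Corollary \ref{cor:answer} are therefore enlargeable, but not by means of their universal covers. Manifolds with this last property were first found by Brunnbauer and Hanke \cite{bh}.

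\section{other fibres}\label{sec:fibres}

To replace the circle by another manifold $F$, we need a bundle over an aspherical base in which $F$ is rationally null-homologous. A circle action provides one.

\begin{lemma}\label{lem:null}
Let $F$ be a closed connected oriented manifold of dimension $m\geq1$ with a circle action without fixed points, and let $2k\geq m$. There is a bundle $q:E_0\to T^{2k}$ with fibre $F$ and structure group $S^1$ such that $[F]=0$ in $H_m(E_0;\QQ)$.
\end{lemma}

\begin{proof}
Choose $\omega\in H^2(T^{2k};\ZZ)$ with $\omega^k\neq0$. Let $Q\to T^{2k}$ be the principal circle bundle with Euler class $\omega$, and put $E_0=Q\times_{S^1}F$. The principal bundle $Q\times F\to E_0$ is the pullback of $Q$. Hence $q^*\omega$ comes from the equivariant cohomology $H^2_{S^1}(F;\QQ)$, through the natural map $E_0\to ES^1\times_{S^1}F$.

All stabilizers are finite, so $H^*_{S^1}(F;\QQ)\simeq H^*(F/S^1;\QQ)$, and this vanishes in degrees at least $m$. Thus $q^*\omega^k=0$ in $H^{2k}(E_0;\QQ)$. The Poincar\'e dual of $q^*\omega^k$ is a nonzero multiple of $[F]$, and the result follows.
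\end{proof}

\begin{theorem}\label{thm:fibres}
Let $F$ be a closed connected oriented manifold of positive dimension with a circle action without fixed points. Let $N$ be a closed connected oriented manifold of dimension $n\geq4$. There is a bundle $X\to M$ with incompressible fibre $F$ such that $X$ is psc and $M$ is a closed connected oriented $n$-manifold having a map of nonzero degree to $N$. If $N$ is spin, then so is $M$.
\end{theorem}

\begin{proof}
Let $q$ be as in Lemma \ref{lem:null}. Put $B=N\times T^{2k}$ and $p={\rm id}_N\times q:N\times E_0\to B$, and let $\xi$ be the pullback of $\nu_N$ to $B$. The fibre of $p$ is incompressible since $\pi_2(T^{2k})=0$.

Let $x=[N]\times[\pt]\in\Omega_n(B;\xi)$. The image of $p^!(x)$ in rational homology is $[N]\times[F]=0$, so $p^!(x)$ has finite order $r$ by \eqref{eq:rat}. Proposition \ref{prop:key}, applied to $rx$, gives the bundle $X\to M$ and a map $f_1:M\to N$ of degree $r$. The bundle $TM\oplus f_1^*\nu_N$ is stably trivial, which proves the last assertion.
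\end{proof}

\begin{example}
A nontrivial circle action on a closed aspherical manifold has no fixed points \cite{cr}. Theorem \ref{thm:fibres} thus applies to every closed oriented aspherical manifold with a nontrivial circle action. This includes tori, nilmanifolds and principal circle bundles over closed oriented hyperbolic surfaces.
\end{example}

\begin{remark}\label{rem:rigid}
Some assumption on $F$ is needed. Let $F$ be aspherical and enlargeable, and assume that $\pi_1(F)$ has trivial centre and finite outer automorphism group. For instance, $F$ could be a closed oriented hyperbolic manifold of dimension at least $3$.

Let $X\to M$ be a bundle with incompressible fibre $F$, and let $X'\to M'$ be its pullback to the finite cover defined by the kernel of $\pi_1(M)\to\Out(\pi_1(F))$. The group $\pi_1(X')$ is the direct product of $\pi_1(F)$ and its centralizer. The projection to $\pi_1(F)$ gives a map $X'\to F$, and hence a homotopy equivalence $X'\to M'\times F$. So $X'$ is enlargeable if $M$ is.
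\end{remark}

\section{question \ref{ques} for a prescribed fundamental group}\label{sec:prescribed}

In this section we fix $\pi$ and $e\in H^2(\pi;\ZZ)$, and we keep the notation of Section \ref{sec:crit}. The obstruction on the base will now be the invariant $\alpha:\Omega_n^{\Spin}\to KO_n$. It is a nonzero multiple of the $\widehat A$-genus when $4$ divides $n$, it is onto $KO_n=\ZZ/2$ when $n\equiv2 \pmod 8$, and $KO_n=0$ when $n\equiv3\pmod 8$. We use the following results.
\begin{enumerate}
\item[(a)] A psc spin manifold has $\alpha=0$ \cite{hi}.
\item[(b)] A class in $\Omega_d^{\Spin}$, $d\geq5$, with $\alpha=0$ has a psc representative \cite{st}.
\item[(c)] A closed connected spin manifold of dimension $d\geq5$ with fundamental group $\Gamma$ is psc as soon as its class in $\Omega_d^{\Spin}(B\Gamma)$ has a psc representative \cite[Theorem 4.1]{rs}.
\end{enumerate}

\begin{theorem}\label{thm:prescribed}
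Let $\pi$ be a finitely presented group and let $e\in H^2(\pi;\ZZ)$. Assume that one of the following conditions holds.
\begin{enumerate}
\item The class $e$ has infinite order, $n\geq4$ and $n\equiv0\pmod 4$.
\item The class $e$ does not belong to $2H^2(\pi;\ZZ)$, $n\geq10$ and $n\equiv2\pmod 8$.
\end{enumerate}
Then there is a closed connected spin $n$-manifold $M$ with fundamental group $\pi$ such that $M_e$ is psc and $\alpha(M)\neq0$. In particular, $M$ is not psc.
\end{theorem}

\begin{proof}
Put $\Gamma=\Gamma_e$, and let $z\in H_1(\Gamma;\ZZ)$ be the class of the fibre. Pulling back $B\Gamma\to B\pi$ defines, as in Section \ref{sec:transfer}, a transfer
$$p^!:\Omega_*^{\Spin}(B\pi)\longrightarrow\Omega_{*+1}^{\Spin}(B\Gamma),$$
which is linear over $\Omega_*^{\Spin}$. We can write
$$p^![\pt]=\eta+z\ \in\ \Omega_1^{\Spin}(B\Gamma)=\Omega_1^{\Spin}\oplus H_1(\Gamma;\ZZ),$$
with $\eta\in\Omega_1^{\Spin}=\ZZ/2$.

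Let $y\in\Omega_n^{\Spin}$. Since $\pi$ is finitely presented and $n\geq4$, surgeries on $0$-spheres and circles show that $y\cdot[\pt]\in\Omega_n^{\Spin}(B\pi)$ is represented by the classifying map of a connected manifold $M$ with fundamental group $\pi$. We then have $\alpha(M)=\alpha(y)$, and the class of $M_e$ in $\Omega_{n+1}^{\Spin}(B\Gamma)$ is $y\cdot(\eta+z)$. By (a) and (c), it is enough to find $y$ such that $\alpha(y)\neq0$ and $y\cdot(\eta+z)$ has a psc representative.

For $A=\ZZ$ or $A=\ZZ/2$, the extension \eqref{eq:ext} gives an exact sequence
\begin{equation}\label{eq:five}
\Hom(\Gamma,A)\longrightarrow A\longrightarrow H^2(\pi;A).
\end{equation}
The first map is evaluation at $z$, and the second one sends $1$ to the image of $\pm e$.

In case (1), the sequence \eqref{eq:five} shows that every homomorphism $\Gamma\to\ZZ$ vanishes on $z$. As $H_1(\Gamma;\ZZ)$ is finitely generated, $z$ is torsion, and so $\eta+z$ has finite order $r$. Let $K$ be the product of $n/4$ copies of a K3 surface, and take $y=r[K]$. Then $\alpha(y)\neq0$ and $y\cdot(\eta+z)=0$.

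In case (2), the reduction of $e$ modulo $2$ is nonzero. By \eqref{eq:five}, every homomorphism $\Gamma\to\ZZ/2$ vanishes on $z$, so $z=2z'$ for some $z'\in H_1(\Gamma;\ZZ)$. Take any $y$ with $\alpha(y)\neq0$. Then
$$y\cdot(\eta+z)=y\eta+(2y)\cdot z'.$$
We have $\alpha(y\eta)=0$ because $KO_{n+1}=0$, and $\alpha(2y)=0$ because $KO_n=\ZZ/2$. By (b), both $y\eta$ and $2y$ have psc representatives. The class $z'$ is represented by a circle, and the product of a psc manifold with a circle is psc. Hence $y\cdot(\eta+z)$ has a psc representative.
\end{proof}

\begin{example}
Take $\pi=\ZZ/2$ and $e\neq0$, so that $\Gamma_e=\ZZ$. We obtain a flat principal circle bundle $X\to M$ over a $10$-manifold, with $X$ psc and $M$ not psc, whose fibre has infinite order in $H_1(X;\ZZ)$. Thus the first part of Question \ref{ques} still has a negative answer if the fibre is required to be nonzero in rational homology.
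\end{example}

\begin{remark}\label{rem:three}
Theorem \ref{thm:prescribed} does not extend to all nonzero classes $e$. Let $M$ be a spin manifold of dimension at least $5$ with fundamental group $\ZZ/3$, and assume that $M_e$ is psc. Its finite cover $\widetilde M\times S^1$ is then psc, so $\alpha(\widetilde M)=0$ by the index obstruction of \cite{ro86}. Hence $\widetilde M$ is psc by \cite{st}, and for this fundamental group it follows that $M$ is psc \cite{ro86,kws}.
\end{remark}

\section{summary of the answers to question \ref{ques}}\label{sec:summ}

Let $M$ be a closed connected oriented $n$-manifold with fundamental group $\pi$, and let $e\in H^2(\pi;\ZZ)$. The situation is now as follows.
\begin{enumerate}
\item If $n=3$ and $M_e$ is psc, then $M$ is psc \cite{he}.
\item For every $n\geq4$, the manifold $M_e$ can be psc while $M$ is enlargeable and not psc. This happens both for free abelian and for word hyperbolic groups $\pi$.
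\item If $M$ is enlargeable by means of covers on which $e$ vanishes, then $M_e$ is enlargeable.
\item If $e$ has infinite order or is not divisible by $2$, then stability fails for some $M$ with fundamental group $\pi$.
\end{enumerate}
We do not determine the pairs $(\pi,e)$ for which stability holds when $e$ is both torsion and divisible by $2$. This remaining case contains Remark \ref{rem:three} and, for $e=0$, Rosenberg's conjecture.

\end{document}
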